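\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{teo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stability of cokernel bundles and Fibonacci bundles}
\author{Claude}
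\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_0$ and $F$ be vector bundles on a smooth complex projective variety of dimension at least two, and let $C$ be defined by a generic sequence
\[0\to E_0(-d)^s\to F^t\to C\to0.\]
We prove that, if $E_0$ and $F$ are stable and $d$ exceeds a bound independent of $s$ and $t$, then $C$ is either stable or a canonical direct sum of stable Fibonacci bundles. We find all the pairs $(E_0,F)$ for which this holds. The twist cannot be omitted: on $\PP^N$ with $N\geq3$ there are exceptional pairs with generic cokernel bundles which are simple but not semistable.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $N\geq2$, with an ample line bundle $\OO(1)$. Given two vector bundles $E$ and $F$ on $X$, we study the sheaves $C$ defined by an exact sequence
\begin{equation}\label{res}
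0\to E^s\xrightarrow{\varphi}F^t\to C\to0,
\end{equation}
where $s,t\geq1$ and $t\rk F>s\rk E$. Our aim is to decide when $C$ is stable for a generic $\varphi$. Unless we say otherwise, stability means slope stability. We put
\[W=\Hom(E,F),\qquad w=\dim W,\qquad q(s,t)=s^2-wst+t^2.\]

Brambilla \cite{Br} studied these {\em cokernel bundles} on $\PP^N$ under the following {\em basic hypotheses}: $E$ and $F$ are simple, $\Hom(F,E)=\Ext^1(F,E)=0$, the bundle $E^*\otimes F$ is globally generated, and $w\geq3$. Her Theorem 4.3 says that, for a generic cokernel bundle,
\[C\ \text{is simple}\quad\Leftrightarrow\quad q(s,t)\leq1.\]
The {\em hypotheses $(R)$} of \cite{Br} require in addition that $E$ and $F$ be rigid and that $\Ext^2(F,E)=0$. Under them, a generic non-simple $C$ is a sum of copies of two consecutive {\em Fibonacci bundles}. These are the bundles $C_1=F$, $C_2=\coker(E\to F\otimes W^*),\ C_3,\dots$ obtained from $(E,F)$ by successive mutations. Jardim and Prata \cite{JP} extended the criterion for simplicity to other varieties, using representations of the Kronecker quiver.

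Less is known about stability. It is proved in \cite{Br} for exceptional Steiner bundles, that is for the Fibonacci bundles of $(\OO,\OO(1))$. It is also proved there for generic simple cokernel bundles on $\PP^2$, under $(R)$ and some further vanishing conditions. Coskun, Huizenga and Smith \cite{CHS} settled the remaining generic Steiner bundles. For other pairs of line bundles on $\PP^N$, see \cite{BS} for rank $N$, \cite{Co,MM} for $s=1$, and \cite{CHS,So} for semistability when $t/s$ is bounded in terms of $N$.

On an arbitrary variety, the closest results concern $F=\OO$ and $(s,t)=(1,w)$, where $C^*$ is the syzygy bundle of $E^*$. Its stability for sufficiently positive line bundles $E^*$ was proved on surfaces and conjectured in general in \cite{ELM}, and the conjecture was proved by Rekuski \cite{Re}. Large twists of stable and Gieseker stable sheaves on surfaces are treated in \cite{BP,Gs}, and those of Ulrich bundles in \cite{Mo}.

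Our first result shows that, after a twist of $E$, the criterion of \cite{Br} holds with ``stable'' in place of ``simple''. It applies on every $X$, to bundles of any rank and to all $(s,t)$ at once. We use twisted stability in the sense of \cite{MW,Yo}: a bundle $G$ is {\em $F$-Gieseker stable} if every subsheaf $G'\subset G$ with $0<\rk G'<\rk G$ satisfies
\[\frac{\chi(G'\otimes F(d))}{\rk G'}<\frac{\chi(G\otimes F(d))}{\rk G}\qquad\text{for }d\gg0.\]
Every stable bundle has this property, and the property implies that $G$ is simple and semistable. In Theorem \ref{main} and Corollary \ref{deco} we prove the following.

\begin{teo}
Let $E_0$ and $F$ be vector bundles on $X$, and let $E=E_0(-d)$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $F$ is stable and $E_0^*$ is $F$-Gieseker stable;
\item[\rm(ii)] there is $d_0$ such that, for all $d\geq d_0$ and all $s,t$, a generic $C$ in \eqref{res} is stable if and only if $q(s,t)\leq1$;
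\item[\rm(iii)] $C_2$ is stable for infinitely many $d>0$.
\end{enumerate}
If they hold and $d$ is large, then all the Fibonacci bundles are stable, and a generic $C$ with $q(s,t)>1$ is of the form $C_k^n\oplus C_{k+1}^{n'}$.
\end{teo}

Thus the range of $(s,t)$ and the hypothesis on the pair are both the best possible, and no rigidity is needed. When $t/s$ is close to $w$ we do not need genericity either: the cokernel is stable exactly when $\varphi$ is stable as a Kronecker module (Theorem \ref{top}). This yields connected components of moduli spaces of sheaves on $X$ (Corollary \ref{moduli}).

One would like to replace the twist by the hypotheses $(R)$, as in Theorem 8.2 of \cite{Br} on $\PP^2$. Our second result (Theorem \ref{counter}) is that this is impossible on $\PP^N$ for every $N\geq3$, even for an exceptional pair of stable bundles. We do not compute $d_0$, so our theorem does not contain the results on small twists quoted above.

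The paper is organized as follows. Section 2 fixes the notation, and Section 3 contains estimates for spaces of morphisms. In Sections 4, 5 and 6 we prove stability for increasing values of $t/s$, ending with the range which contains the Fibonacci bundles. Section 7 completes the proof of the theorem. Section 8 gives the applications and the counterexample.

\section{Preliminaries}

We fix bundles $E_0$ and $F$, of ranks $e$ and $f$, and we put $E=E_0(-d)$. Replacing $\OO(1)$ by a power and treating each residue class of $d$ separately, we may assume that $\OO(1)$ is very ample. We write $\hom$ for $\dim\Hom$.

Except in Section \ref{sec:counter}, $d$ is larger than a bound which depends only on $(X,\OO(1),E_0,F)$. The letter $c$ denotes a positive constant which may increase from line to line. This constant, and those implied by $O(\cdot)$, depend on the same data. In particular they never depend on $d$, $s$, $t$ or the ranks of other sheaves.

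Since $d$ is large, $\Hom(F,E)=\Ext^1(F,E)=0$ and $E^*\otimes F$ is globally generated. So a generic $\varphi$ drops rank in codimension at least $tf-se+1\geq2$. It is therefore injective with torsion-free cokernel, and the cokernel is a bundle if $tf-se\geq N$.

\subsection{Slopes}
Let $L=c_1(\OO(1))$. For a coherent sheaf $G$ we put $\deg G=c_1(G)L^{N-1}/L^N$ and $\mu(G)=\deg G/\rk G$. The {\em slopes} $\mu_i(G)$, for $1\leq i\leq\rk G$, are the slopes of the Harder--Narasimhan factors of $G$ modulo torsion, each repeated according to the rank of the factor. They are unaffected by changes in codimension two. The slopes of $G^*$ are the numbers $-\mu_i(G)$, and those of $G\otimes G'$ are the sums $\mu_i(G)+\mu_j(G')$, by \cite[Theorem 3.1.4]{HL}.

For a real number $\theta$ we define
\[\deg_\theta G=\deg G-\theta\rk G,\qquad p_\theta(G)=\max_{B\subset G}\deg_\theta B.\]
Then $p_\theta(G)$ is the degree of the torsion of $G$ plus $\sum_i(\mu_i(G)-\theta)_+$, where $x_+=\max(x,0)$. For $G'\subset G$ we have
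\begin{equation}\label{subadd}
p_\theta(G)\leq p_\theta(G')+p_\theta(G/G').
\end{equation}
We write $\deg_F$ and $p_F$ when $\theta=\mu(F)$, and $\deg_E$ when $\theta=\mu(E)$. All degrees, and also $\mu(E)$ and $\mu(F)$, lie in $\frac1m\ZZ$, where $m=efL^N$.

The numbers $\nu_i(G)=\mu_i(G)-\mu(F)$ are the {\em relative slopes} of $G$, and $\nu(G)=\mu(G)-\mu(F)$. We set
\[\delta=\mu(F)-\mu(E)=d+O(1),\qquad\lambda=\frac ts,\qquad\nu=\frac{e\delta}{\lambda f-e}.\]
Thus $\nu=\nu(C)$ in \eqref{res}, and
\begin{equation}\label{nu}
\frac1\nu+\frac1\delta=\frac{\lambda f}{e\delta}.
\end{equation}

\subsection{Kronecker modules and Fibonacci bundles}
A morphism $\varphi:E^s\to F^t$ is a matrix with entries in $W$, that is a representation of type $(s,t)$ of the Kronecker quiver with $w$ arrows. It is a {\em stable Kronecker module} if $s't<st'$ whenever subspaces $\CC^{s'}\subset\CC^s$ and $\CC^{t'}\subset\CC^t$ satisfy $\varphi(E^{s'})\subset F^{t'}$, with $(s',t')\neq(0,0),(s,t)$. Let $a_0=0$, $a_1=1$ and $a_{k+1}=wa_k-a_{k-1}$, so that $q(a_{k-1},a_k)=1$. We use Theorem 4 of \cite{Ka} and Theorem 6.1 of \cite{Sc} in the following form.

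\begin{theorem}\label{kac}
Let $w\geq3$. If $q(s,t)\leq1$, a generic $\varphi$ is a stable Kronecker module. If $q(s,t)=1$, the group $\GL(s)\times\GL(t)$ has a dense orbit. If $q(s,t)>1$ and $t\geq s$, a generic $\varphi$ is the direct sum of $n$ generic modules of type $(a_{k-1},a_k)$ and $n'$ of type $(a_k,a_{k+1})$, where $k\geq1$ and $n+n'\geq2$.
\end{theorem}

The Fibonacci bundle $C_k$ is the cokernel of a morphism in the dense orbit of type $(a_{k-1},a_k)$. Notice that $q(s,t)\leq1$ implies $\lambda\leq w$. Notice also that $q(s,t)>1$ implies $t\geq s$, because $\lambda>e/f$ and $w$ is large.

\subsection{Quotients of a cokernel}
Stability is an open condition \cite{Ma}. So it is enough to prove it for a {\em very general} $\varphi$, that is outside a countable union of proper closed subsets. For such morphisms we have the following standard consequence of generic smoothness, which also holds on curves.

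\begin{lemma}\label{deform}
Let $\varphi$ be very general. Let $T\subset F^t$ be any subsheaf containing $\im\varphi$, and let $\pi:F^t\to Q=F^t/T$ be the projection. Then for every $\psi:E^s\to F^t$ there is $z:T\to Q$ with $z\varphi=\pi\psi$.
\end{lemma}
\begin{proof}
The pairs $(\varphi,T)$ form a closed subscheme of $\Hom(E^s,F^t)\times\mathrm{Quot}(F^t)$. Cover it by countably many smooth locally closed subvarieties. By generic smoothness, the projection to $\Hom(E^s,F^t)$ has surjective differential at every point lying over a very general $\varphi$. A tangent vector at $(\varphi,T)$ is a pair $(\psi,z)$ with $z\varphi=\pi\psi$.
\end{proof}

Now let $\varphi$ be any morphism, and let $C=\coker\varphi$. A {\em minimal quotient} of $C$ is a stable torsion-free quotient $Q$ whose slope is the least slope of $C$. Given such a $Q$, we put
\[T=\Ker(\pi:F^t\to Q),\qquad S=\Ker(C\to Q)=T/\im\varphi.\]

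\begin{lemma}\label{minimal}
Assume that $E$ and $F$ are semistable. Then:
\begin{enumerate}
\item[\rm(a)] $0\leq\nu(Q)\leq\nu$;
\item[\rm(b)] every quotient $S''$ of $S$ has $\deg_FS''\geq\nu(Q)\rk S''$;
\item[\rm(c)] the relative slopes of $T$ lie in $[-\delta,0]$;
\item[\rm(d)] if $\varphi$ is injective and $C$ is torsion-free but not stable, then $\deg_FS\geq\nu\rk S>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The image of $\varphi$ has rank at most $se$ and relative slopes at least $-\delta$. Hence $\nu(C)\leq\nu$. This gives (a), since $Q$ is a quotient of $F^t$. A quotient $S''$ of $S$ defines a quotient of $C$ which is an extension of $Q$ by $S''$, and (b) follows from the minimality of $\nu(Q)$. The sheaf $T\subset F^t$ is an extension of $S$ by $\im\varphi$, which gives (c). In (d) we have $S\neq0$ and $\nu(Q)\leq\nu(C)=\nu$.
\end{proof}

\section{Morphisms of semistable sheaves}

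The ranks of $S$ and $Q$ are not bounded, even for fixed $d$. We therefore need a Le Potier--Simpson estimate which is linear in the rank. Such an estimate, sharp on $\PP^N$, is proved in \cite{Po}. We need its first two terms to be sharp on $X$, and we include a proof.

\begin{lemma}\label{sections}
Let $\kappa=-\frac12\deg\omega_X$. There is a constant $c_X>0$ such that the function
\[\beta(x)=\frac{L^N}{N!}(x+\kappa)_+^N+c_X(x+1)^{N-2}\quad(x\geq0),\qquad\beta(x)=\beta(0)\quad(x<0),\]
has the following property. If $A$ is coherent and $B$ is torsion-free, then
\[\hom(A,B)\leq\sum_{i,j}\beta\big(\mu_j(B)-\mu_i(A)\big).\]
\end{lemma}
\begin{proof}
By the Harder--Narasimhan filtration of $\mathcal{H}om(A,B)$, it suffices to prove that $h=\hh^0(G)\leq r\beta(x)$ for $G$ semistable of rank $r$ and slope $x\geq0$.

First let $X=\PP^N$. We argue as for the classical Pl\"ucker formulas, on the open set where $G$ is locally free. Let $R_0=\HH^0(G)\otimes\OO$, and for $j\geq1$ let $R_j$ be the kernel of the map from $R_0$ to the bundle of $(j-1)$-jets of $G$. Then $R_j=0$ for large $j$. The quotient $R_j/R_{j+1}$, of rank $\rho_j$ say, embeds in $S^j\Omega\otimes G$, which is semistable of slope $x-j\frac{N+1}{N}$. Since $\deg R_0=0$, we get
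\[\sum\rho_j=h,\qquad\sum j\rho_j\leq\frac{N}{N+1}xh,\qquad\rho_j\leq r\binom{j+N-1}{N-1}.\]
Write $x=k+y$, with $k\in\ZZ$ and $0\leq y<1$. Then
\[h\Big(k+1-\frac{Nx}{N+1}\Big)\leq\sum_j(k+1-j)\rho_j\leq r\binom{k+N+1}{N+1},\]
that is
\[\frac hr\leq\binom{k+N}{N}\frac{k+N+1}{k+N+1-Ny}.\]
The right side is convex in $y\in[0,1]$, and it equals $\binom{x+N}{N}$ at both ends. Therefore
\begin{equation}\label{onP}
\frac hr\leq\frac1{N!}\Big(x+\frac{N+1}2\Big)^N+O\big((x+1)^{N-2}\big).
\end{equation}

In general, take a finite map $\tau:X\to\PP^N$ with $\tau^*\OO(1)=\OO(1)$. Pull-back by $\tau$ preserves slopes and semistability \cite[Lemma 3.2.2]{HL}. The adjunctions
\[\Hom(V,\tau_*G)=\Hom(\tau^*V,G),\qquad\Hom(\tau_*G,V)=\Hom(G,\tau^*V\otimes\omega_X(N+1))\]
show that the $rL^N$ slopes of $\tau_*G$ lie in $[x+2\kappa-N-1,x]$. By Riemann--Roch their mean is $x+\kappa-\frac{N+1}2$. Apply \eqref{onP} to the Harder--Narasimhan factors of $\tau_*G$. For bounded $x$ this gives $h=O(r)$. For large $x$, expand around the mean. The linear terms cancel, and we obtain $h\leq r\beta(x)$.
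\end{proof}

The function $\beta$ is positive, convex and nondecreasing. By Riemann--Roch,
\begin{equation}\label{RR}
w=ef\beta(\delta)+O(d^{N-2}).
\end{equation}
Since $N\geq2$, the derivative of $\beta(x)/x$ is asymptotic to a positive multiple of $x^{N-2}$. Hence, for fixed $\epsilon>0$, with $c$ and the bound on $d$ depending also on $\epsilon$,
\begin{equation}\label{strict}
\frac{\beta(x)}x\leq\frac{\beta(\delta)}\delta-\frac{d^{N-2}}{c}(\delta-x)\qquad\text{for }\epsilon\delta\leq x\leq\delta.
\end{equation}

The error in \eqref{RR} will be multiplied by the rank of a sheaf. The next two lemmas allow us to pass to quotients whose rank is bounded by a degree.

\begin{lemma}\label{select}
Let $\theta\in\frac1m\ZZ$, and let $V$ be a coherent sheaf containing $G_1\oplus\dots\oplus G_k$, with quotient $\overline V$. For $J\subset\{1,\dots,k\}$ put $V_J=V/\bigoplus_{j\in J}G_j$. Then there is $J$ such that
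\[p_\theta(V_J)\leq p_\theta(V)\qquad\text{and}\qquad k-|J|\leq m\big(p_\theta(\overline V)-p_\theta(V_J)\big).\]
\end{lemma}
\begin{proof}
For subsheaves of $V$ we have $\deg_\theta B+\deg_\theta B'=\deg_\theta(B+B')+\deg_\theta(B\cap B')$. Applying this to the inverse images of subsheaves computing $p_\theta(V_J)$ and $p_\theta(V_{J'})$, we find
\begin{equation}\label{super}
p_\theta(V_J)+p_\theta(V_{J'})\leq p_\theta(V_{J\cup J'})+p_\theta(V_{J\cap J'}).
\end{equation}
Choose $J$ maximal with $p_\theta(V_J)\leq p_\theta(V)$. Adding a new index to $J$ raises $p_\theta$ by at least $1/m$. By \eqref{super} the same holds for every set containing $J$. Now add the missing indices one at a time.
\end{proof}

\begin{lemma}\label{small}
Let $G$ be $E$ or $F$, assume it semistable, and put $\theta=\mu(G)$. Let $V$ be torsion-free with slopes in $[\theta,\theta+1]$. Then there is a subspace $U\subset\Hom(G,V)$, of codimension at most $c\deg_\theta V$, with the following property. If $I$ is the sum of the images of some elements of $U$, then $\deg_\theta I=0$ and $p_{\theta+1}(V/I)=0$.
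\end{lemma}
\begin{proof}
Put $\Delta=\deg_\theta V$. Call $I\subset V$ {\em good} if it is zero or semistable of slope $\theta$, and $p_{\theta+1}(V/I)=0$. The saturation of a good subsheaf agrees with it in codimension one, so it is good. Let $I_0$ be a saturated good subsheaf of maximal rank, and let $U=\Hom(G,I_0)$. A subsheaf of $I_0$ which is a quotient of some $G^k$ is zero or semistable of slope $\theta$, and it is good by \eqref{subadd}.

It remains to show that $\hom(G,V')\leq c\Delta$, where $V'=V/I_0$. This sheaf is torsion-free with slopes in $[\theta,\theta+1]$, and it has no nonzero good subsheaf. Each of its subsheaves has $\deg_\theta\leq\deg_\theta V'=\Delta$. It suffices to bound $\hom(G',V')$ for each stable Jordan--H\"older factor $G'$ of $G$.

Let $u_1,\dots,u_k$ be a basis of $\Hom(G',V')$, and let $B_j$ be the sum of the images of $u_1,\dots,u_j$. Each $B_j/B_{j-1}$ is a quotient of $G'$. So it has $\deg_\theta\geq0$, and $\deg_\theta\geq1/m$ if its rank is strictly between $0$ and $\rk G'$. Hence there are at most $m\Delta$ indices of this kind.

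Let $l$ be the number of indices with $\rk B_j/B_{j-1}=\rk G'$. The corresponding maps $u_j$ embed $G'^l$ in $V'$. Apply Lemma \ref{select} to this subsheaf, with $\theta+1$ in place of $\theta$. Since $V'$ has no nonzero good subsheaf, $J$ is empty. Thus
\[l\leq m\,p_{\theta+1}(V'/G'^l)\leq m\,p_\theta(V'/G'^l)\leq m\Delta.\]
We conclude that $\rk B_k\leq2m\Delta\rk G'$. By Lemma \ref{sections},
\[\hom(G',V')=\hom(G',B_k)\leq\beta(1)\rk G'\rk B_k\leq c\Delta.\qedhere\]
\end{proof}

\begin{corollary}\label{nearF}
Let $F$ be stable, and let $V$ be torsion-free with relative slopes in $[0,1]$. Then $f\hom(F,V)\leq\rk V+c\deg_FV$.
\end{corollary}
\begin{proof}
Take $U$ as in Lemma \ref{small}. The kernel of $U\otimes F\to V$ is saturated and has $\deg_F=0$. So it is a direct summand \cite[Corollary 1.6.11]{HL}, hence of the form $U'\otimes F$. This forces $U'=0$, and $f\dim U\leq\rk V$.
\end{proof}

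\section{Bundles of large slope}

When $\lambda$ is small compared with $d$ we can restrict to a fixed curve, and no hypothesis on the pair is needed.

\begin{proposition}\label{curve}
For any bundles $E_0$ and $F$ there is $\alpha_0>0$ such that a generic $C$ with $\lambda\leq\alpha_0d$ is stable.
\end{proposition}
\begin{proof}
Fix a smooth complete intersection curve $Y\subset X$ of genus at least $2$. If $C|_Y$ is a stable bundle, so is the restriction of $C$ to a general curve of the same type, and then $C$ is stable. The map $W\to\Hom(E|_Y,F|_Y)$ is surjective. So we work on $Y$ for the rest of the proof, and we write $\omega=\omega_Y$.

Let $\varphi$ be very general. Suppose that $C$ has a nonzero proper subbundle $S$, with quotient $Q$, such that $\mu(S)\geq\mu(Q)$. Let $T$ be the kernel of $\pi:F^t\to Q$, and let $\xi\in\Ext^1(S,E^s)$ be its extension class. Since $\chi(S^*\otimes Q)<0$, Serre duality gives a nonzero map $\eta:Q\to S\otimes\omega$. By Lemma \ref{deform} we have $\pi\psi\xi=0$ for every $\psi:E^s\to F^t$. Hence
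\[\tr(\xi\eta\pi\psi)=\tr(\eta\pi\psi\xi)=0\qquad\text{in }\HH^1(\omega).\]
By Serre duality again, $\xi\eta\pi=0$ in $\Ext^1(F^t,E^s\otimes\omega)$. So $\eta\pi$ lifts to a nonzero map $B:F^t\to T\otimes\omega\subset F^t\otimes\omega$, which sends $T$ into $\varphi(E^s)\otimes\omega$. Restricting it, we get $A:E^s\to E^s\otimes\omega$ with $B\varphi=\varphi A$. Since $\Hom(F,E\otimes\omega^2)=0$, we have $B^2=0$. Thus, for the generic ranks,
\begin{equation}\label{AB}
A^2=0,\qquad\rk A\leq\rk B=\rho\geq1.
\end{equation}

We now count parameters. Fix $l$ points of $Y$ such that the sections of $\mathcal{E}nd(E_0)\otimes\omega$ and of $\mathcal{E}nd(F)\otimes\omega$ are determined by their values there. The values of $A$ and $B$ are square matrices of size at most $tf$ and rank at most $\rho$. So, for given $\rho$, the pairs satisfying \eqref{AB} form a family of dimension at most $4l\rho tf$.

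Fix such a pair, and a point $y$ where $\rk B_y=\rho$. The equation $B_y\varphi_y=\varphi_yA_y$ implies that $B_y\varphi_y$ vanishes on $\Ker A_y$, which has dimension at least $se/2$. This imposes at least $\rho se/2$ conditions on $\varphi_y$. Since $d$ is large, the values of $\varphi$ at any $\lfloor d/2\rfloor$ points can be prescribed independently. So $B\varphi=\varphi A$ imposes at least $\lfloor d/2\rfloor\rho se/2$ conditions on $\varphi$. If $\lambda\leq\alpha_0d$ with $\alpha_0$ small, this number exceeds $4l\rho tf$ for every $\rho$. Then a generic $\varphi$ admits no such pair, a contradiction.
\end{proof}

\begin{proposition}\label{middle}
If $E_0$ and $F$ are semistable, there is $\alpha_1\in(0,\frac12)$ such that a generic $C$ with $\lambda\leq\alpha_1w$ is stable.
\end{proposition}
\begin{proof}
By Proposition \ref{curve} we may assume $\lambda>\alpha_0d$. Then $\nu\leq\theta$ for a fixed positive integer $\theta$. Let $\varphi$ be very general, suppose that $C$ is not stable, and take $Q$, $S$, $T$ as in Lemma \ref{minimal}. Put $r=\rk S$ and $r'=\rk Q$.

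We have $p_F(T)=0$ and $p_F(S)=\deg_FS$. Lemma \ref{select}, applied to $E^s\subset T$, gives a quotient $T'$ of $T$, with relative slopes in $[-\delta,0]$, and an exact sequence
\[0\to E^a\to T'\to S\to0,\qquad a\leq m\deg_FS.\]
By Lemma \ref{deform}, for each $\psi:E^a\to F^t$ the map $\pi\psi$ extends to $T'$.

Put $G=E\otimes F^*$. Let $V$ be the push-out of the two inclusions of $E^a\otimes Q^*$, in $T'\otimes Q^*$ and in $E^a\otimes(F^t)^*=G^{at}$. We have exact sequences
\[0\to G^{at}\to V\to S\otimes Q^*\to0,\qquad0\to T'\otimes Q^*\to V\to E^a\otimes T^*\to0,\]
the second one outside codimension two. By the extension property, every map $G^{at}\to\OO$ extends to $V$.

Let $\theta'=\theta-\nu(Q)\in[0,\theta]$. For $x\in[-\delta,0]$ and $y\in[0,\delta]$ we have $(x+y)_+\leq\frac y\delta(x+\delta)$. Together with Lemma \ref{minimal}, this gives
\begin{align*}
p_{-\theta}(S\otimes Q^*)&=r'(\deg_FS+r\theta'),\\
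p_{-\theta}(T'\otimes Q^*)&\leq r'\frac{\theta'}\delta\deg_ET'=r'\frac{\theta'}\delta(\deg_FS+r\delta),\\
p_{-\theta}(E^a\otimes T^*)&\leq ae\frac\theta\delta\deg_FQ\leq\frac{me\theta^2}\delta r'\deg_FS.
\end{align*}
By \eqref{subadd}, it follows that $p_{-\theta}(S\otimes Q^*)-p_{-\theta}(V)\geq\frac12r'\deg_FS$. Now apply Lemma \ref{select} to $G^{at}\subset V$. We get a quotient $V'$ of $V$, which is an extension of $S\otimes Q^*$ by $G^b$, such that
\[P:=p_{-\theta}(S\otimes Q^*)-p_{-\theta}(V')\geq\max\Big(\frac bm,\ \frac12r'\deg_FS\Big).\]

Write the slopes of $V'$ as $-x_i$. Then $x_i\leq\delta$, and
\[\sum(x_i-\theta)_+=p_{-\theta}(V')-\deg_{-\theta}V'=bef(\delta-\theta)-P.\]
For $x\leq\delta$ we have $\beta(x)\leq\beta(\theta)+\sigma(x-\theta)_+$, where $\sigma=\frac{\beta(\delta)-\beta(\theta)}{\delta-\theta}\geq d^{N-1}/c$. Every map $G^b\to\OO$ extends to $V'$, so Lemma \ref{sections} gives
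\[bw\leq\hom(V',\OO)\leq\sum\beta(x_i)\leq rr'\beta(\theta)+bef\beta(\delta)-\sigma P.\]
From \eqref{RR} and $b\leq mP$ we deduce $d^{N-1}P\leq crr'$. Hence
\[\frac{e\delta}{\lambda f}\leq\nu\leq\frac{\deg_FS}r\leq cd^{1-N}.\]
This means that $\lambda\geq w/c$, and we choose $\alpha_1<\min(1/c,1/2)$.
\end{proof}

\section{Bundles of small slope}

In this section and the next one we assume that $F$ is stable and that $E_0^*$ is $F$-Gieseker stable. In particular $E$ is simple and semistable. For a coherent sheaf $G$ we define
\[\ell(G)=\frac we\rk G-\hom(G,F).\]
This number depends only on $G$ modulo torsion, and $\ell(G)\geq\ell(G')+\ell(G/G')$ for $G'\subset G$.

\begin{lemma}\label{gieseker}
Let $J$ be a torsion-free quotient of $E$ with $0<\rk J<e$. Then $\ell(J)\geq1/e$, and $\ell(J)\geq d^{N-1}/c$ if $\deg_EJ>0$. Consequently $\ell(I)\geq0$ for every quotient $I$ of every $E^k$.
\end{lemma}
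\begin{proof}
All the slopes of $J$ are at least $\mu(E)$. If $\deg_EJ>0$, one of them is at least $\mu(E)+\frac1{me}$, and the bound follows from Lemma \ref{sections} and \eqref{RR}.

If $\deg_EJ=0$, then $G=J^*(-d)$ is a saturated subsheaf of $E_0^*$ of slope $\mu(E_0^*)$. Such subsheaves form a bounded family, by Grothendieck's lemma \cite[Lemma 1.7.9]{HL}. So $\hom(J,F)=\chi(G\otimes F(d))$ for $d$ beyond a uniform bound, and only finitely many polynomials occur. By hypothesis $\ell(J)>0$, and $e\ell(J)$ is an integer.

The last claim follows because $I$ has a filtration whose factors are quotients of $E$.
\end{proof}

From now on we assume
\begin{equation}\label{range}
\alpha_1w\leq\lambda\leq w,\qquad\text{so that}\qquad\nu=O(d^{1-N}).
\end{equation}
The next lemma adapts an argument of Butler \cite{Bu}, which was used in higher dimension in \cite{Re}.

\begin{lemma}\label{kernel}
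There are a constant $\epsilon\in(0,\frac12]$ and a number $x_0$, depending on $d$ and $\lambda$, with
\[\epsilon\delta\leq x_0\leq\delta,\qquad\delta-x_0\leq1+c(w-\lambda)d^{1-N},\]
and with the following property. Let $K\subset F^b$ satisfy $\Hom(F,K)=0$, and let $F^b/K$ be torsion-free with relative slopes at most $\nu$. Then the relative slopes of $K$ are at most $-x_0$. Moreover every nonzero $B\subset K$ with $p_F(K/B)=0$ satisfies
\begin{equation}\label{butler}
|\deg_FB|\leq\nu\big(f\hom(B,F)-\rk B\big).
\end{equation}
\end{lemma}
\begin{proof}
Let $\CC^{b'}\subset\CC^b$ be the smallest subspace with $B\subset F^{b'}$. Then $b'\leq\hom(B,F)$. Put $K'=K\cap F^{b'}$ and $Q'=F^{b'}/K'\subset F^b/K$. The relative slopes of $Q'$ lie in $[0,\nu]$, and $\deg_F(K'/B)\leq0$. Hence
\[|\deg_FB|\leq\deg_FQ'\leq\nu\rk Q'\leq\nu(fb'-\rk B),\]
which proves \eqref{butler}. Since $\Hom(F,K')=0$, we also have $b'\leq\hom(F,Q')$. By Corollary \ref{nearF},
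\begin{equation}\label{butler2}
\rk B\leq fb'-\rk Q'\leq c\deg_FQ'\leq c\nu\hom(B,F).
\end{equation}

Now let $B$ be the first term of the Harder--Narasimhan filtration of $K$, with $\nu(B)=-x\leq0$. By Lemma \ref{sections}, $\hom(B,F)\leq f\beta(x)\rk B$. So \eqref{butler} and \eqref{butler2} give
\[x\leq\nu f^2\beta(x),\qquad1\leq c\nu\beta(x).\]
Adding them we get $x+1\leq cd^{1-N}(x+1)^N$, whence $x\geq\epsilon\delta$ for a constant $\epsilon\in(0,\frac12]$. The first inequality also reads
\[\frac{\beta(x)}x\geq\frac{\lambda-e/f}{ef\delta}.\]
If $x\leq\delta$, we compare this with \eqref{strict} and \eqref{RR}, and we find $\delta-x\leq c(w-\lambda)d^{1-N}+O(1/d)$. So we can take $x_0=\max\big(\epsilon\delta,\ \delta-1-c(w-\lambda)d^{1-N}\big)$.
\end{proof}

\begin{definition}
A morphism $\gamma:E^k\to K$ is {\em admissible} if $K$ is torsion-free with relative slopes in $[-\delta,-\epsilon\delta]$, and $\deg_F\coker\gamma\geq0$.
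\end{definition}

Admissible morphisms arise as follows. Let $\varphi$ be any morphism, and take $Q$, $S$, $T$ as in Lemma \ref{minimal}. Write $\CC^t=\CC^{t_1}\oplus\CC^{t_2}$, where $\CC^{t_1}=\Hom(F,T)$, and let $K=T\cap F^{t_2}$. Then
\begin{equation}\label{split}
T=F^{t_1}\oplus K,\qquad Q=F^{t_2}/K,\qquad\Hom(F,K)=0.
\end{equation}
By Lemmas \ref{minimal} and \ref{kernel}, the relative slopes of $K$ lie in $[-\delta,-x_0]$. The component $\gamma:E^s\to K$ of $\varphi$ is admissible, because its cokernel is a quotient of $S$.

\begin{lemma}\label{filtration}
Let $\gamma:E^k\to K$ be admissible, and let $\Delta=\deg_EK$. Then $\rk\coker\gamma\leq\Delta/\delta$. Moreover there are subsheaves $K_1\subset K_2\subset K$ and a subspace $\CC^j\subset\CC^k$ such that:
\begin{enumerate}
\item[\rm(a)] $I=K_2/K_1$ is the image of $E^j$ in $K/K_1$, and $\deg_EI=0$;
\item[\rm(b)] the sheaf $K^\sharp=K_1\oplus K/K_2$ has $0\leq-\deg_FK^\sharp\leq c\delta\Delta$;
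\item[\rm(c)] every semistable torsion-free sheaf $Q$ with $\nu(Q)\leq\nu$ satisfies
\[\frac f{\rk Q}\hom(K^\sharp,Q)\leq\frac w{e\delta}|\deg_FK^\sharp|-\frac{d^{N-1}}c\Delta.\]
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\deg_E\im\gamma\geq0$, we have $\Delta\geq\deg_E\coker\gamma\geq\delta\rk\coker\gamma$.

Let $K_1$ be the part of the Harder--Narasimhan filtration of $K$ with slopes greater than $\mu(E)+1$. Then $\rk K_1\leq\Delta$. Apply Lemma \ref{small} to $G=E$ and $V=K/K_1$, and let $\CC^j\subset\CC^k$ be the inverse image of $U$. This defines $I$ and $K_2$, and (a) holds. Since $k-j\leq c\Delta$, we get
\[\rk K^\sharp\leq\rk K_1+\rk\coker\gamma+e(k-j)\leq c\Delta.\]
The sheaf $K^\sharp$ has no torsion in codimension one. Write its relative slopes as $-x_i$. Then
\[\epsilon\delta\leq x_i\leq\delta,\qquad\sum x_i=-\deg_FK^\sharp,\qquad\sum(\delta-x_i)=\Delta,\]
and (b) follows. By \eqref{range} we have $\beta(x_i+\nu)=\beta(x_i)+O(1)$. So \eqref{RR} and \eqref{strict} give
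\[f\beta(x_i+\nu)\leq\frac{w}{e\delta}x_i-\frac{d^{N-1}}c(\delta-x_i)+O(d^{N-2}).\]
We sum over $i$ and use Lemma \ref{sections}. The total error is $O(d^{N-2}\Delta)$, and we obtain (c).
\end{proof}

\begin{proposition}\label{high}
Fix $\alpha>0$. For $d$ larger than a bound depending also on $\alpha$, a generic $C$ with $\alpha_1w\leq\lambda\leq w-\alpha$ is stable.
\end{proposition}
\begin{proof}
Let $\varphi$ be very general, and suppose that $C$ is not stable. Take the decomposition \eqref{split}, and apply Lemma \ref{filtration} to $\gamma:E^s\to K$. Write $E^s=E^j\oplus E^{s-j}$, and put
\[E'=\Ker(E^j\to I),\qquad E^\sharp=E'\oplus E^{s-j}.\]
Since $\deg_EI=0$, all the slopes of $E^\sharp$ equal $\mu(E)$. From $\deg_FS=\deg_FK+se\delta$ we get
\begin{equation}\label{rankE}
\delta\rk E^\sharp=\deg_FS+|\deg_FK^\sharp|.
\end{equation}
Using also $\rk K\geq|\deg_FK|/\delta$, Lemma \ref{minimal}(d) and \eqref{nu}, we get
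\begin{equation}\label{t1}
ft_1=\rk S+se-\rk K\leq\rk S+\frac{\deg_FS}\delta\leq\frac{\lambda f}{e\delta}\deg_FS.
\end{equation}
We shall bound in two ways the rank $\rho$ of the composition
\begin{equation}\label{compo}
\Hom(E^s,F^{t_2})\to\Hom(E^\sharp,F^{t_2})\to\Hom(E^\sharp,Q).
\end{equation}

Let $U$ be the image of $\Hom(E,F^{t_2})$ in $\Hom(E,Q)$, and let $Z$ be the space of maps $z:T\to Q$ with $z\varphi\in U^s$. By Lemma \ref{deform}, $\dim Z\geq s\dim U$. Let $Z'\subset Z$ consist of the maps which vanish on $F^{t_1}\oplus K_1$. The kernel of the restriction $Z'\to U^j$ lies in $\Hom(K/K_2,Q)$. Its image consists of maps vanishing on $E'$, and these form a subspace of $U^j$ of dimension $s\dim U-\rho$. Therefore
\begin{equation}\label{upper}
\rho\leq t_1\hom(F,Q)+\hom(K^\sharp,Q).
\end{equation}

On the other hand $\ell(E^s/E^\sharp)\geq0$, by Lemma \ref{gieseker}. So the first map in \eqref{compo} has rank at least $t_2\frac we\rk E^\sharp$. The kernel of the second map is $\Hom(E^\sharp,K)$, of dimension at most $\beta(\delta-x_0)\rk E^\sharp\rk K$. Here
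\[\rk K\leq\frac{\deg_FQ}{x_0}\leq\frac{\nu ft_2}{x_0}\leq ct_2d^{-N}.\]
Hence, setting $\eta=c(\delta-x_0+1)/d$ with $c$ large enough,
\begin{equation}\label{lower}
\rho\geq\frac{t_2(w-\eta)}e\rk E^\sharp.
\end{equation}

Next we bound $\hom(F,Q)$. Lemma \ref{kernel} applies to the kernel of the surjection $\Hom(F,Q)\otimes F\to Q$, and it gives $f\hom(F,Q)\leq\rk Q+\deg_FQ/x_0$. We also have $ft_2=\rk Q+\rk K\geq\rk Q+\deg_FQ/\delta$. Thus $\hom(F,Q)-t_2\leq\nu t_2(\delta-x_0)/(x_0\delta)$. Since $\lambda\nu=O(d)$, after enlarging the constant in $\eta$ we obtain
\begin{equation}\label{homF}
\lambda\hom(F,Q)\leq t_2(\lambda+\eta).
\end{equation}

We insert \eqref{rankE}, \eqref{t1}, \eqref{lower}, \eqref{homF} and Lemma \ref{filtration}(c) into \eqref{upper}, and we use $\rk Q\leq ft_2$. After division by $t_2$, the result is
\[\frac{w-\lambda-2\eta}{e\delta}\deg_FS\leq\frac\eta{e\delta}|\deg_FK^\sharp|-\frac{d^{N-1}}c\Delta.\]
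By Lemma \ref{kernel}, $\eta\leq c\big(d^{-1}+(w-\lambda)d^{-N}\big)$. Since $w-\lambda\geq\alpha$, we have $2\eta<w-\lambda$ for large $d$, so the left side is positive. Since $\eta=O(1)$, Lemma \ref{filtration}(b) shows that the right side is not positive. This is a contradiction.
\end{proof}

\section{Fibonacci bundles}

It remains to treat the values of $\lambda$ very close to $w$. They include the ratios $a_k/a_{k-1}$, for all $k\geq2$. Here we show that the sheaf $K$ in \eqref{split} is a sum of copies of $E$, because any other summand would have too few maps to $F$.

Fix $n_0$ such that $E_0^*\otimes F(n_0)$ is globally generated, and put
\[F_0=F(n_0-d),\qquad W_0=\Hom(E,F_0),\qquad w_0=\dim W_0.\]
The numbers $w_0$ and $\mu(F_0)-\mu(E)$ do not depend on $d$, and $E$ is a subbundle of $F_0^{w_0}$.

\begin{lemma}\label{gap1}
Let $I$ be a torsion-free quotient of a sum of copies of $E$, with $\Hom(I,E)=0$. Then $\ell(I)\geq\rk I/c$.
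\end{lemma}
\begin{proof}
Choose a generically surjective map $(u_1,\dots,u_k):E^k\to I$ with $k$ minimal, and let $I_j$ be the sum of the images of $u_1,\dots,u_j$. Write the quotient of $I_j/I_{j-1}$ by its torsion as $J_j=E/E_j$. By minimality $\rk J_j>0$. We have $k\geq\rk I/e$ and $\ell(I)\geq\sum\ell(J_j)$.

Let $D\in|\OO(d-n_0)|$ be a smooth irreducible divisor meeting the open set where $I_k=I$ and all the $I_j/I_{j-1}$ are locally free. From $0\to F_0\to F\to F|_D\to0$ we get
\[\hom(I,F)=\hom(I,F_0)+\dim\Gamma,\]
where $\Gamma$ is the image of $\Hom(I,F)$ in $\Hom(I,F|_D)$.

Let $\Theta$ be the cokernel of the injection $\Hom(I,F_0)\to W_0^k$. The inclusion $E\subset F_0^{w_0}$ induces a map $\Hom(E^k,E)\to\Theta^{w_0}$. An element of its kernel comes from a map $I\to F_0^{w_0}$ whose image lies generically, hence everywhere, in $E$. Such a map is zero by hypothesis. So $\dim\Theta\geq k/w_0$, that is
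\begin{equation}\label{first}
\hom(I,F_0)\leq kw_0-\frac k{w_0}.
\end{equation}

A map to $F|_D$ is zero if it vanishes at the generic point of $D$. Filtering $\Gamma$ by vanishing on the sheaves $I_j$, we therefore get $\dim\Gamma\leq\sum\dim\Gamma_j$, where
\[\Gamma_j=\{v\in W/W_0\subset\Hom(E,F|_D)\ :\ v(E_j)=0\}.\]
We claim that
\begin{equation}\label{second}
\dim\Gamma_j\leq\frac we\rk J_j-w_0+c\,\ell(J_j).
\end{equation}
If $E_j=0$ this is an equality. If $E_j\neq0$ and $\deg_EJ_j=0$, then $E_j$ is semistable of slope $\mu(E)$. So $\hom(E_j,F_0)=O(1)$ by Lemma \ref{sections}. Since $\dim\Gamma_j\leq\hom(J_j,F)+\hom(E_j,F_0)$ and $\ell(J_j)\geq1/e$, the claim follows in this case.

Finally let $\deg_EJ_j>0$. Choose $f\rk E_j$ elements of $W_0$ whose restrictions to $E_j$ are independent at the generic point of $D$. Their products with $\HH^0(\OO(d-n_0))$ span a subspace of $\Hom(E_j,F|_D)$ of dimension
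\[f\rk E_j\,\big(\hh^0(\OO(d-n_0))-1\big)=\frac we\rk E_j+O(d^{N-1}).\]
Hence $\dim\Gamma_j\leq\frac we\rk J_j+O(d^{N-1})$. Now \eqref{second} follows from $\ell(J_j)\geq d^{N-1}/c$.

Adding \eqref{first} and the inequalities \eqref{second}, we get $(1+c)\ell(I)\geq k/w_0$.
\end{proof}

\begin{lemma}\label{gap2}
There is a constant $\alpha_2\in(0,1]$ such that every admissible $\gamma:E^k\to K$ with $\Hom(K,E)=0$ satisfies
\[\hom(K,F)\leq\frac{w-\alpha_2}{e\delta}|\deg_FK|.\]
\end{lemma}
\begin{proof}
Put $\Delta=\deg_EK$, $S_0=\coker\gamma$ and $\Lambda=\frac w{e\delta}|\deg_FK|-\hom(K,F)$. In the notation of Lemma \ref{filtration}, we have $\hom(K,F)\leq\hom(I,F)+\hom(K^\sharp,F)$. We bound the first term by Lemma \ref{gieseker} and the second by Lemma \ref{filtration}(c), with $Q=F$. This gives $\Lambda\geq d^{N-1}\Delta/c$, and so
\begin{equation}\label{Lambda}
\ell(K)=\Lambda+\frac{w\Delta}{e\delta}\leq c\Lambda,\qquad w\rk S_0\leq\frac{w\Delta}\delta\leq c\Lambda.
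\end{equation}

Since $E$ is simple, every nonzero map $\im\gamma\to E$ splits. Hence $\im\gamma=E^l\oplus I'$, with $\Hom(I',E)=0$. The sheaf $K'=K/I'$ fits in a sequence
\[0\to E^l\to K'\to S_0\to0.\]
As $\Hom(K',E)=0$, the space $\Hom(E^l,E)=\CC^l$ injects into $\Ext^1(S_0,E)$. Let $\Theta$ be the image of $\Hom(E^l,F)$ in $\Ext^1(S_0,F)$.

Using $N+1$ sections of $\OO(d-n_0)$ without common zeros, we embed $E$ as a subbundle of $F^{n_1}$, where $n_1=(N+1)w_0$. The quotient $M$ has relative slopes in $[0,e\delta]$, while those of $S_0$ are at least $-\delta$. By Lemma \ref{sections}, both $\hom(S_0,M)$ and $\hom(S_0,F)$ are at most $cw\rk S_0$. The map $\Ext^1(S_0,E)\to\Ext^1(S_0,F)^{n_1}$ sends $\CC^l$ into $\Theta^{n_1}$, and its kernel is a quotient of $\Hom(S_0,M)$. Thus $n_1\dim\Theta\geq l-cw\rk S_0$. Since $\hom(K',F)=\hom(S_0,F)+lw-\dim\Theta$, we get
\[\ell(K')\geq\frac l{n_1}-cw\rk S_0.\]
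Together with Lemma \ref{gap1} for $I'$, this gives $\ell(K)\geq\ell(I')+\ell(K')\geq\rk K/c-cw\rk S_0$. By \eqref{Lambda}, we conclude that $|\deg_FK|/\delta\leq\rk K\leq c\Lambda$, which is the statement.
\end{proof}

\begin{theorem}\label{top}
Let $F$ be stable, $E_0^*$ be $F$-Gieseker stable and $d$ be large. If $t/s>w-\alpha_2$, then for every $\varphi:E^s\to F^t$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\varphi$ is a stable Kronecker module;
\item[\rm(ii)] $\varphi$ is injective and its cokernel is torsion-free and stable.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Then $t\leq ws$, so \eqref{range} holds. Take a minimal quotient $Q$ of $\coker\varphi$, the decomposition \eqref{split}, and $\gamma:E^s\to K$. By Lemma \ref{minimal}(b) we have $\Hom(\coker\gamma,E)=0$. So $\Hom(K,E)$, of dimension $s_2$ say, injects into $\Hom(E^s,E)=\CC^s$. It follows that there are decompositions
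\[E^s=E^{s_1}\oplus E^{s_2},\qquad K=K_0\oplus E^{s_2},\qquad\gamma=\gamma_0\oplus\mathrm{id},\]
where $\gamma_0:E^{s_1}\to K_0$ is admissible and $\Hom(K_0,E)=0$.

Suppose that $K_0\neq0$. We apply \eqref{butler} to $B=K_0$, and we use $\rk K_0\geq|\deg_FK_0|/\delta$ and \eqref{nu}. This gives
\[\hom(K_0,F)\geq\frac\lambda{e\delta}|\deg_FK_0|,\]
which contradicts Lemma \ref{gap2}. So $K_0=0$. Then $\varphi(E^{s_1})\subset F^{t_1}$ and $Q=F^{t_2}/E^{s_2}$. The inequality $\nu(Q)\leq\nu$ says that $s_2/t_2\leq s/t$, that is $s_1t\geq st_1$. Since $t_2>0$, condition (i) forces $s_1=t_1=0$. Hence $\varphi$ is injective and $\coker\varphi=Q$.

Now assume (ii). Suppose that $\varphi(E^{s_1})\subset F^{t_1}$, with $s_1t\geq st_1$ and $(s_1,t_1)\neq(s,t)$. The cokernel of the induced map $E^{s-s_1}\to F^{t-t_1}$ is a quotient of $C$ of positive rank. As in Lemma \ref{minimal}(a), its slope is at most $\mu(C)$. By stability it equals $C$, so $F^{t_1}\subset\varphi(E^s)$. Since $\Hom(F,E)=0$, we get $t_1=0$, and then $s_1=0$.
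\end{proof}

\section{The criterion for stability}

\begin{theorem}\label{main}
Let $E_0$ and $F$ be vector bundles on $X$, and let $E=E_0(-d)$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $F$ is stable and $E_0^*$ is $F$-Gieseker stable;
\item[\rm(ii)] there is $d_0$ such that, for all $d\geq d_0$ and all $s,t\geq1$ with $tf>se$, a generic $C$ in \eqref{res} is stable if and only if $q(s,t)\leq1$;
\item[\rm(iii)] $C_2$ is stable for infinitely many $d>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). If $q(s,t)>1$, then $C$ is decomposable by Theorem \ref{kac}. Let $q(s,t)\leq1$. For $\lambda\leq\alpha_1w$ we apply Proposition \ref{middle}. For $\alpha_1w\leq\lambda\leq w-\alpha_2$ we apply Proposition \ref{high}, with $\alpha=\alpha_2$. For $\lambda>w-\alpha_2$ we apply Theorems \ref{kac} and \ref{top}. None of the bounds on $d$ depends on $(s,t)$, so (ii) holds. Since $q(1,w)=1$, (ii) implies (iii).

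Assume (iii), and take $d$ large with $C_2$ stable. Suppose that $F$ has a nonzero proper saturated subsheaf $F'$ with $\mu(F/F')\leq\mu(F)$. Choose $0\neq u\in\Hom(E,F')\subset W$. Evaluation at $u$ gives a surjection $F\otimes W^*\to F\to F/F'$ which vanishes on $E$. So $F/F'$ is a quotient of $C_2$. This is impossible, because $\mu(F)<\mu(C_2)$. Hence $F$ is stable.

Let $G\subset E_0^*$ be saturated of rank $g$, with $0<g<e$. Put
\[W'=\HH^0(G\otimes F(d))\subset W,\qquad w'=\dim W',\qquad\delta'=\delta+\mu(G)-\mu(E_0^*).\]
For large $d$ the image of $E\to F\otimes W'^*$ agrees with $G^*(-d)$ outside codimension two. The cokernel of this map is a quotient of $C_2$, of smaller rank $w'f-g>0$, and with $\deg_F=g\delta'$. So, for infinitely many $d$,
\begin{equation}\label{nec}
\frac{w'f/g-1}{\delta'}<\frac{wf/e-1}\delta.
\end{equation}
By Riemann--Roch, the left side minus the right side is
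\[\frac{(N-1)f^2L^N}{N!}(\delta'-\delta)d^{N-2}+O(d^{N-3}),\]
where now the constant depends on $G$. Hence $\delta'\leq\delta$, and then \eqref{nec} gives $w'/g<w/e$. Both sides of this inequality are polynomials in $d$ for large $d$, so it holds for all large $d$. Thus $E_0^*$ is $F$-Gieseker stable.
\end{proof}

\begin{corollary}\label{deco}
If the conditions of Theorem \ref{main} hold and $d$ is large, then $C_k$ is stable for every $k\geq1$, and a generic $C$ with $q(s,t)>1$ is isomorphic to $C_k^n\oplus C_{k+1}^{n'}$ for some $k,n,n'$.
\end{corollary}
\begin{proof}
We have $C_1=F$ and $q(a_{k-1},a_k)=1$. So the first claim follows from Theorem \ref{main}, and the second from Theorem \ref{kac}.
\end{proof}

\section{Some applications}

\subsection{Homogeneous bundles}
Irreducible homogeneous bundles on $\PP^N$ are stable, so Theorem \ref{main} applies to any two of them. Consider the third example of \cite{Br}, on $\PP^2$:
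\[0\to(S^p\mathcal Q)^s\to(S^r\mathcal Q(d))^t\to C\to0,\qquad\mathcal Q=T_{\PP^2}(-1).\]
Only the criterion for simplicity is obtained there for these bundles. For $d\geq d_0(p,r)$ we find that a generic $C$ is stable if $q(s,t)\leq1$, and that it is a sum of stable Fibonacci bundles otherwise.

\subsection{Moduli spaces}
Let $s,t$ be coprime, with $q(s,t)\leq0$. The stable Kronecker modules of type $(s,t)$ have a fine moduli space $\mathcal K_w(s,t)$, which is a smooth irreducible projective variety of dimension $1-q(s,t)$ (see \cite{Ki}).

\begin{corollary}\label{moduli}
Let $N\geq3$, and let $E_0$ and $F$ be rigid bundles satisfying the conditions of Theorem \ref{main}. For large $d$, each $\mathcal K_w(s,t)$ is isomorphic to a connected component of a moduli space of Gieseker semistable sheaves on $X$. All the sheaves in this component are slope stable.
\end{corollary}
\begin{proof}
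There are isomorphisms $\mathcal K_w(s,t)\cong\mathcal K_w(t,wt-s)$, by \cite{Dr}. When we iterate them, $t/s$ tends to $\frac12(w+\sqrt{w^2-4})$, which is greater than $w-\alpha_2$ for large $d$. So we may assume $t/s>w-\alpha_2$. By Theorem \ref{top}, taking cokernels defines a morphism from $\mathcal K_w(s,t)$ to a moduli space $\mathcal M$ of sheaves. It is injective: since $\Hom(F,E)=\Ext^1(F,E)=0$, an isomorphism of cokernels lifts uniquely to the resolutions.

As $N\geq3$, we also have $\Ext^2(F,E)=0$. From \eqref{res} we get $\hom(F,C)=t$, $\Ext^1(F,C)=0$ and $\hom(E,C)=wt-s$. Therefore $\dim\Ext^1(C,C)=1-q(s,t)$. So along the image $\mathcal M$ is smooth, of the same dimension as $\mathcal K_w(s,t)$. By Zariski's main theorem our morphism is an open immersion, and its image is closed because $\mathcal K_w(s,t)$ is projective.
\end{proof}

\subsection{A counterexample for small twists}\label{sec:counter}
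Here $d$ is no longer assumed large. On $\PP^N$ we put $h_k=\binom{N+k}N$, and we consider the syzygy bundle
\begin{equation}\label{syz}
0\to M_k\to\OO^{h_k}\to\OO(k)\to0.
\end{equation}

\begin{theorem}\label{counter}
Let $N\geq3$ and $1\leq d<k$, and take $E=\OO(-d)$ and $F=M_k$. These bundles are stable and rigid, and they satisfy the basic hypotheses. They satisfy $(R)$ if $N\geq4$ or $k=2$, and they form an exceptional pair if $k=2$. The range
\[\frac kd<\frac st<\frac{h_k}{h_d}\]
is not empty. In this range a generic $C$ in \eqref{res} is a simple bundle, but no $C$ is semistable.
\end{theorem}
\begin{proof}
The bundle $M_k$ is stable \cite{Co}. By \eqref{syz} it has no cohomology and it is $1$-regular. So $M_k(d)$ is globally generated, and $w\geq h_k-1\geq9$. We also have $\Ext^i(F,F)=\HH^{i+1}(M_k(-k))$. This vanishes for $i=1$, and for all $i\geq1$ if $k=2$. The sequence
\[0\to\OO(-k-d)\to\OO(-d)^{h_k}\to F^*\otimes E\to0\]
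shows that $\Ext^i(F,E)=0$ for $i\leq N-2$, and for all $i$ if $k=2$. This proves the claims about the pair.

For $i\geq1$ we have $\frac{h_{i+1}}{h_i}=\frac{N+i+1}{i+1}>\frac{i+1}i$, so the range is not empty. In this range $1<s/t<h_k/4$. Hence $\rk C=t(h_k-1)-s\geq N$ and $q(s,t)<0$. So a generic $C$ is a simple bundle, by \cite[Theorem 4.3]{Br}. On the other hand, every $C$ satisfies
\[\hom(C,\OO)\geq th_k-sh_d>0,\qquad\deg C=sd-tk>0,\]
and therefore it is not semistable.
\end{proof}

For example, on $\PP^3$ a generic sequence $0\to\OO(-1)^7\to M_2^3\to C\to0$ defines a simple bundle of rank $20$ and degree $1$ with a nonzero map to $\OO$. The theorem also shows that $d_0\geq k$ for the pair $(E_0,F)=(\OO,M_k)$.

\end{document}
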